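\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,cite}
\numberwithin{equation}{section}

\title{Physics potential of the ESS$\nu$SB with an intermediate detector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ESS$\nu$SB aims at a precise measurement of the leptonic CP phase $\delta$. The latest combination of its beam and atmospheric samples forecasts errors of $7.1^\circ$ at $\delta=-90^\circ$ and $6.5^\circ$ at $\delta=+90^\circ$, and about $5^\circ$ is expected at $\delta=0$. These forecasts place the whole detector at one site. We show that this is not the best use of the mass. In the Gaussian approximation we prove a bound on the precision of a split detector that needs only the published single-site precision and total event rates, and we derive from it a sufficient condition for a single site to be suboptimal. We then move 15\% of the mass from 360~km to 72~km, keeping the beam, the total mass, the running time and the normalization errors unchanged. For a relative detector calibration of 0.5\% and the expected external constraints on the other oscillation parameters, the bounds on the three errors become $6.0^\circ$--$6.4^\circ$, $4.9^\circ$--$5.5^\circ$ and $4.1^\circ$--$4.5^\circ$, where the ranges span two sets of event totals. These numbers rely on an analytic model of the beam spectrum. This configuration gives no gain at $\delta=180^\circ$ or near $55^\circ$ and $-150^\circ$, but for no value of $\delta$ can the error grow by more than 8.5\%.
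\end{abstract}

\section{Introduction}
\label{sec:introduction}

The phase $\delta$ is the least known parameter of the lepton mixing matrix. T2HK and DUNE may establish that it violates CP, but telling flavour models apart will require its value to within a few degrees. This is the goal of the ESS neutrino Super Beam (ESS$\nu$SB)~\cite{Baussan}, which would use the 5~MW linac of the European Spallation Source and a large water Cerenkov detector. Its flux covers the second oscillation maximum, where the appearance probability depends strongly on $\delta$~\cite{Coloma2011}.

Blennow, Fernandez-Martinez, Ota and Rosauro-Alcaraz~\cite{Blennow} added the atmospheric sample to the beam data and optimized the baseline and the running times. They obtained an error of $13^\circ$ at $\delta=-90^\circ$ for the Zinkgruvan mine (360~km), and of $6^\circ$ near CP conservation for Garpenberg (540~km). With a new horn and event selection, the collaboration reduced the Zinkgruvan errors to about $7^\circ$ at $\delta=-90^\circ$ and $5^\circ$ at $\delta=0,180^\circ$~\cite{ESS2021}. For the setup of the Conceptual Design Report (CDR)~\cite{CDR}, a range of $5^\circ$ to $7^\circ$ is quoted after studying the splitting of the running time~\cite{Abele}. In the most recent analysis~\cite{ESS2026}, atmospheric data improve the error from $7.5^\circ$ to $7.1^\circ$ at $\delta=-90^\circ$ and from $6.7^\circ$ to $6.5^\circ$ at $\delta=+90^\circ$. These are the best forecasts known to us for the nominal exposure and 5\% signal normalization error.

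The higher statistics have changed the balance of errors. In neutrino mode the statistical error on the total signal is now about half of its normalization error, so that much of the information in the total rate is lost. A conventional near detector recovers it only with difficulty, because it sees few electron neutrinos~\cite{Blennow}. A detector some tens of kilometres away instead observes the appearance signal itself. Its signal rate per unit mass is an order of magnitude larger than at Zinkgruvan and depends differently on $\delta$, so that a small part of the mass is enough to form a useful ratio.

Comparing appearance rates at two baselines is an old idea~\cite{Minakata}. It underlies the Kamioka--Korea proposal with two identical detectors~\cite{T2KK} and Super-NO$\nu$A~\cite{Mena}, and DAE$\delta$ALUS~\cite{Conrad} uses near, middle and far sources in a similar way. The sharing of mass between Kamioka and Korea was studied numerically in Ref.~\cite{Huber}, which found little cancellation of systematics beyond that provided by a near detector. A fit of the ESS$\nu$SB near and far detectors was performed in Ref.~\cite{Capozzi}. We add two things to this body of work. The first is an inequality that carries a published sensitivity over to a split detector, without repeating the simulation behind it. The second is a configuration of the ESS$\nu$SB that improves on Ref.~\cite{ESS2026} at fixed total mass. No simulation has been run, and our numbers follow from the formulae and inputs given below.

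We derive the inequality in Section~\ref{sec:theory} and specify the setup and event rates in Section~\ref{sec:setup}. The resulting precision and its stability are presented in Section~\ref{sec:results}, and Section~\ref{sec:conclusions} contains the conclusions.

\section{Measurements at two baselines}
\label{sec:theory}

For small matter effects, the appearance probability of Ref.~\cite{Cervera} can be written as
\begin{equation}
P(\nu_\mu\to\nu_e)\simeq a^2\left[h^2+r^2\Delta^2+2r\Delta\,h\cos(\Delta+\delta)\right],
\qquad h=\frac{\Delta\sin(\Delta-v)}{\Delta-v},
\label{eq:P}
\end{equation}
where $\Delta=\Delta m^2_{ee}L/4E$, $\Delta m^2_{ee}=\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}$, $v=G_Fn_eL/\sqrt2$ and
\begin{equation}
a=s_{23}\sin2\theta_{13},\qquad
ar=c_{13}c_{23}\sin2\theta_{12}\,\frac{\Delta m^2_{21}}{\Delta m^2_{ee}} .
\end{equation}
In vacuum, the ratio of the interference term to the leading one is $2r\Delta(\cot\Delta\cos\delta-\sin\delta)$. Well before the first peak, the coefficient of $\sin\delta$ is small and that of $\cos\delta$ is positive. At Zinkgruvan the former is large, and the latter is negative on average because much of the flux lies between the first maximum and the following minimum. The ratio of the two total rates is thus sensitive to both $\sin\delta$ and $\cos\delta$. Sensitivity to $\cos\delta$ is what is needed near maximal CP violation~\cite{Coloma2012}.

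To see whether this pays for the mass removed from the far site, we must add the new information to that of the existing spectral fit without counting any event or prior twice. We work in the Gaussian approximation, in which rates are linearized around the true parameters and the mass ordering is known. Let $\epsilon$ be the shift in $\delta$ and $\omega_k$ the shifts in the other oscillation parameters. The $\chi^2$ of the single-site analysis, Eqs.~(2) and~(6) of Ref.~\cite{ESS2026}, then takes the form
\begin{equation}
\chi_0^2=\sum_i\frac{(x_i+S_i\,s+B_i\,b)^2}{S_i+B_i}
+\frac{s^2}{\sigma_s^2}+\frac{b^2}{\sigma_b^2}
+\chi^2_{\rm rest}(\epsilon,\omega)+\sum_k\frac{\omega_k^2}{\sigma_k^2}.
\label{eq:chi0}
\end{equation}
The first sum runs over the bins of the $e$-like sample in neutrino mode. The signal and background in each bin are $S_i$ and $B_i$, their normalization pulls are $s$ and $b$, and $x_i$ is the change in the bin content induced by $\epsilon$ and $\omega$. The term $\chi^2_{\rm rest}$ contains the antineutrino, $\mu$-like and atmospheric samples, minimized over their own pulls. The published error $\Delta\delta_0$, in radians, is defined by minimizing Eq.~(\ref{eq:chi0}) at fixed $\epsilon$. Hence
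\begin{equation}
\chi_0^2\ge I_0\,\epsilon^2\quad\text{for all }s,b,\omega,
\qquad I_0\equiv(\Delta\delta_0)^{-2}.
\label{eq:ref}
\end{equation}

The first step is to strengthen Eq.~(\ref{eq:ref}). Let $S$, $B$ and $X$ be the sums of $S_i$, $B_i$ and $x_i$, and define
\begin{equation}
\hat S=S+\frac1{\sigma_s^2},\qquad \hat B=B+\frac1{\sigma_b^2},\qquad
\hat T=\hat S+\hat B,\qquad Y=X+\hat S s+\hat B b .
\end{equation}
Under the shift $(s,b)\to(s+t,b+t)$, the residual in bin $i$ grows by $(S_i+B_i)t$. Expanding the squares gives $\chi_0^2\to\chi_0^2+2tY+t^2\hat T$, in which only totals appear. The shifted point also obeys Eq.~(\ref{eq:ref}), and the choice $t=-Y/\hat T$ yields
\begin{equation}
\chi_0^2\ge I_0\,\epsilon^2+\frac{Y^2}{\hat T}\quad\text{for all }s,b,\omega .
\label{eq:lemma}
\end{equation}
The published fit therefore leaves unused one counting measurement, in which each normalization prior acts as $1/\sigma^2$ additional events. This holds for any binning, energy resolution and background shape.

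We now keep a fraction $f$ of the mass at the far site and place a fraction $f_I$ in a detector of the same type at an intermediate baseline. Let $S_I$, $B_I$, $T_I=S_I+B_I$ and $X_I$ be the neutrino-mode totals that the full mass would record there. The pulls $s$ and $b$ are common to both sites. The intermediate detector has a further pull $\rho$, of width $\sigma_I$, for its mass and efficiency relative to the far one. A small monitor close to the source measures $b$ with a total error $\sigma_M$. We also allow for independent constraints of widths $\sigma_k'$ on the $\omega_k$ that are not contained in Eq.~(\ref{eq:chi0}).

At the far site every data term is multiplied by $f$, while the penalty terms are unchanged. Their sum is therefore at least $f\chi_0^2+(1-f)\sum_k\omega_k^2/\sigma_k^2$. At the intermediate site we keep only the total $e$-like count in neutrino mode, since discarding data can only lower the $\chi^2$. Using Eq.~(\ref{eq:lemma}), the new setup satisfies
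\begin{equation}
\chi^2\ge fI_0\,\epsilon^2+R,\qquad
R=\frac{fY^2}{\hat T}+\frac{f_IY_I^2}{T_I}+\frac{\rho^2}{\sigma_I^2}
+\frac{b^2}{\sigma_M^2}+\sum_k\frac{\omega_k^2}{\tau_k^2},
\label{eq:R}
\end{equation}
with $Y_I=X_I+S_Is+B_Ib+T_I\rho$ and $\tau_k^{-2}=(1-f)\,\sigma_k^{-2}+(\sigma_k')^{-2}$.

It remains to eliminate the pulls. For each oscillation parameter $q$, define
\begin{equation}
D_q=\frac{\partial_q(S+B)}{\hat S}-\frac{\partial_qT_I}{S_I},
\qquad\text{and let}\qquad d=\frac{B_I}{S_I}-\frac{\hat B}{\hat S}.
\label{eq:D}
\end{equation}
Then $X/\hat S-X_I/S_I=D_\delta\,\epsilon+\sum_kD_k\omega_k$. The signal pull cancels between $Y/\hat S$ and $Y_I/S_I$, and we are left with the identity
\begin{equation}
D_\delta\,\epsilon=\frac{Y}{\hat S}-\frac{Y_I}{S_I}+\frac{T_I}{S_I}\,\rho+d\,b-\sum_kD_k\omega_k .
\end{equation}
The Cauchy--Schwarz inequality, applied to the right-hand side with the weights in $R$, gives $D_\delta^2\epsilon^2\le VR$, where
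\begin{equation}
V=\underbrace{\frac{\hat T}{f\hat S^2}}_{V_F}
+\underbrace{\frac{T_I}{f_IS_I^2}}_{V_I}
+\underbrace{\frac{T_I^2}{S_I^2}\,\sigma_I^2+d^2\sigma_M^2}_{V_{\rm cal}}
+\underbrace{\sum_kD_k^2\tau_k^2}_{V_{\rm osc}} .
\label{eq:V}
\end{equation}
Inserting this in Eq.~(\ref{eq:R}), we obtain our main result for the error $\Delta\delta$ of the split detector:
\begin{equation}
\boxed{\;\frac1{(\Delta\delta)^2}\ \ge\ \frac{f}{(\Delta\delta_0)^2}+G,\qquad G=\frac{D_\delta^2}{V}.\;}
\label{eq:main}
\end{equation}
The spectral and atmospheric information of the original analysis enters only through $\Delta\delta_0$, and $G$ depends only on total rates. The splitting is certain to help whenever $G>(1-f)I_0$.

Equation~(\ref{eq:main}) also tells us when a single site cannot be optimal. Fix the other oscillation parameters in both setups, neglect the mass of the monitor, and set $f_I=1-f=\eta$. As $\eta\to0$, the term $V_I$ dominates $V$, and the right-hand side of Eq.~(\ref{eq:main}) becomes $I_0+\eta\,(D_\delta^2S_I^2/T_I-I_0)+\mathcal O(\eta^2)$. Some splitting is thus strictly better than none if
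\begin{equation}
\frac{D_\delta^2\,S_I^2}{T_I}>I_0 .
\label{eq:criterion}
\end{equation}
The calibration errors do not enter this condition, although they limit the size of the gain.

\section{Event rates and experimental details}
\label{sec:setup}

Our reference is the analysis of Ref.~\cite{ESS2026}. It assumes 540~kt at 360~km, five years in each polarity, $\sigma_s=\sigma_b=5\%$ and normal ordering, with $s_{12}^2=0.308$, $s_{13}^2=0.02215$, $s_{23}^2=0.470$, $\Delta m^2_{21}=7.49\times10^{-5}$~eV$^2$ and $\Delta m^2_{31}=2.513\times10^{-3}$~eV$^2$. These values give $a^2=0.04072$ and $r=0.0991$. We take $\Delta\delta_0=7.1^\circ$ and $6.5^\circ$ at $\delta=-90^\circ$ and $+90^\circ$ from that work, and the approximate value $5^\circ$ at $\delta=0,180^\circ$ from Refs.~\cite{ESS2021,Abele}.

We leave 459~kt at Zinkgruvan ($f=0.85$), place 80~kt at 72~km ($f_I=0.148$), and use the remaining kiloton as a monitor at 3.6~km. The three sites are taken to receive the same flux up to the factor $L^{-2}$. The two large detectors are seen from the source about one degree apart, and the beam can be aimed between them.

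We assume $\sigma_M=1\%$ and $\sigma_I=0.5\%$. The monitor collects more than $2.5\times10^4$ background events, so its statistical error is about 0.6\%. Its appearance signal, 0.3\% of that sample, is neglected. For $\sigma_I$, atmospheric neutrinos offer a common source with which to compare the two large detectors. Scaling the Super-Kamiokande rate of about eight fully contained events per day in 22.5~kt~\cite{SK}, the intermediate detector records $10^5$ events in ten years, and the ratio between the sites has a statistical error of 0.34\%. Keeping the remaining differences within $\sigma_I$ is a requirement on the experiment, which we relax in Section~\ref{sec:results}.

To compute total rates we need the spectrum of unoscillated events. In terms of the phase at 360~km, $y\simeq1.14~{\rm GeV}/E$, we model it as
\begin{equation}
w(y)=\frac{y\,e^{-(y-\pi/2)}}{1+\pi/2},\qquad y\ge\frac\pi2 .
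\label{eq:w}
\end{equation}
Its mean, $\langle y\rangle=2.96$, corresponds to 0.38~GeV. At $L=\lambda\times360$~km we have $\Delta=\lambda y$ and, for a density of 2.7~g/cm$^3$, $v=0.094\,\lambda$. The signal for the full mass is $Np/\lambda^2$, where $N\propto a^2$ and
\begin{equation}
p=M_0+r^2M_2+J,\qquad J=r\,(M_c\cos\delta-M_s\sin\delta),
\end{equation}
with $M_0=\langle h^2\rangle$, $M_2=\langle\Delta^2\rangle$ and $M_c+iM_s=2\langle\Delta\,h\,e^{i\Delta}\rangle$. We keep the first order in $v$, for which $h=\sin\Delta+v\,(\sin\Delta/\Delta-\cos\Delta)$. All the averages then follow, by integration by parts, from
\begin{equation}
\langle y^{n-1}e^{2i\lambda y}\rangle=\frac{e^{i\pi\lambda}\,m_n}{1+\pi/2},\qquad
m_0=\frac1{1-2i\lambda},\qquad m_n=\frac{(\pi/2)^n+n\,m_{n-1}}{1-2i\lambda}.
\end{equation}
They are listed in Table~\ref{tab:moments}, and give
\begin{align}
S&=N\,(0.7125-0.0868\cos\delta-0.3063\sin\delta),\label{eq:SF}\\
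S_I&=25N\,(0.3259+0.0478\cos\delta-0.0482\sin\delta).\label{eq:SI}
\end{align}

\begin{table}[t]
\centering
\begin{tabular}{|c|cccc|cc|}
\hline
$L$ & $M_0$ & $M_2$ & $M_c$ & $M_s$ & $\langle\Delta\sin2\Delta\rangle$ & $\langle\Delta^2e^{2i\Delta}\rangle$\\
\hline
360~km & 0.6105 & 10.39 & $-0.876$ & 3.091 & $-0.57$ & $0.39-0.92\,i$\\
72~km & 0.3218 & 0.415 & $0.482$ & 0.487 & $0.48$ & $-0.01+0.32\,i$\\
\hline
\end{tabular}
\caption{Averages over the spectrum of Eq.~(\ref{eq:w}).}
\label{tab:moments}
\end{table}

The model was chosen to reproduce the dependence on $\delta$ of the total far rate. For the parameters of Ref.~\cite{ESS2021} ($a^2=0.04977$, $r=0.0792$), the rates at $\delta=+90^\circ$ and $-90^\circ$ are 0.71 and 1.52 times that at $\delta=0$. The corresponding ratios of $\nu_e$ interactions in the CDR are 0.71 and 1.51.\footnote{These two ratios and the two CDR totals used below are quoted from memory. Neither they nor the oscillation parameters to which they refer were checked against the report. For this reason we also use the totals of Ref.~\cite{ESS2021}, which are read directly from its Table~2, and consider a large error on $D_\delta$ in Section~\ref{sec:results}.} The model is too crude for longer baselines, and underestimates the rate at 540~km by 20--30\%. At 72~km, however, the integrands are smooth and the details of the spectrum matter little. For instance, $w\propto(y-1.3)\,e^{-y/0.8}$ with $y\ge1.3$ changes $M_0$, $M_c$ and $M_s$ there by less than 8\%.

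We fix $N$ and $B$ in two ways.
\begin{itemize}
\item \emph{2021 totals.} Table~2 of Ref.~\cite{ESS2021} lists 557.8 signal events per year at $\delta=0$ and 405.3 background events. For its parameters $p=0.6062$. Rescaling to our $a^2$, five years give $N=3764$ and $B=2026$.
\item \emph{CDR totals.} The CDR setup, on which Ref.~\cite{ESS2026} is based, has 579 signal events per year at $\delta=0$ and 262 background events. Taking these to hold for our parameters gives $N\simeq4624$ and $B=1310$.
\end{itemize}
In both cases we set $B_I=25\times1.15\,B$. The extra 15\% covers the larger survival probabilities at 72~km. These raise the misidentified $\nu_\mu$ events, about 68 per year, by a factor $0.68/0.46$, and the intrinsic $\nu_e$ events by 3\%. We neglect the derivatives of the background with respect to the oscillation parameters.

Finally, we evaluate $V_{\rm osc}$. Let $D_a$ and $D_\odot$ denote Eq.~(\ref{eq:D}) for the independent variables $\ln a$ and $\ln(ar)$. The corresponding derivatives of the signal are $N(2M_0+J)/\lambda^2$ and $N(2r^2M_2+J)/\lambda^2$.
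\begin{itemize}
\item For $\theta_{13}$ we use only the share $1-f$ of the 2.7\% prior on $s_{13}^2$ of Ref.~\cite{ESS2026}. This prior amounts to 1.35\% on $a$.
\item For $\theta_{23}$, which has no prior in the combined fit of Ref.~\cite{ESS2026}, we assume an external error of $1^\circ$, similar to that of the global fit~\cite{NuFit}.
\item For $\Delta m^2_{31}$, $\Delta m^2_{21}$ and $s_{12}^2$ we take the errors expected from JUNO, 0.2\%, 0.3\% and 0.5\%~\cite{JUNO}. In vacuum $\partial p/\partial\ln\Delta m^2_{ee}=\langle\Delta\sin2\Delta+2r\Delta^2\cos(2\Delta+\delta)\rangle$, and Table~\ref{tab:moments} gives $|D|\le2.5$ for this parameter at the four phases considered. We use 3 to allow for matter effects. The three parameters together then contribute less than $0.4\times10^{-4}$.
\end{itemize}
We therefore use
\begin{equation}
V_{\rm osc}=\frac{(0.0135\,D_a)^2}{1-f}
+\left[0.01745\,(D_a\cot\theta_{23}-D_\odot\tan\theta_{23})\right]^2+0.4\times10^{-4}.
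\end{equation}

\section{Results}
\label{sec:results}

Table~\ref{tab:results} contains every ingredient of Eq.~(\ref{eq:main}). As an example, for $\delta=-90^\circ$ and the CDR totals we have $D_\delta=-401/5111-221/1730=-0.206$ and $V=12.1\times10^{-4}$. Then $(\Delta\delta)^{-2}\ge55.4+35.1$, which corresponds to $6.0^\circ$.

\begin{table}[t]
\centering
\small
\begin{tabular}{|l|rrrr|rrrr|}
\hline
&\multicolumn{4}{c|}{2021 totals}&\multicolumn{4}{c|}{CDR totals}\\
$\delta$ & $-90^\circ$ & $+90^\circ$ & $0$ & $180^\circ$ & $-90^\circ$ & $+90^\circ$ & $0$ & $180^\circ$\\
\hline
$\hat S$ & 4235 & 1929 & 2755 & 3408 & 5111 & 2278 & 3293 & 4096\\
$S_I/25$ & 1408 & 1045 & 1407 & 1047 & 1730 & 1284 & 1728 & 1286\\
$D_\delta$ & $-0.205$ & 0.341 & $-0.289$ & 0.165 & $-0.206$ & 0.348 & $-0.301$ & 0.172\\
$D_a$ & $-0.49$ & $-0.36$ & $-0.30$ & $-0.70$ & $-0.47$ & $-0.29$ & $-0.26$ & $-0.67$\\
$D_\odot$ & 0.30 & $-0.06$ & 0.01 & 0.46 & 0.31 & $-0.06$ & 0.01 & 0.47\\
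\hline
$10^4\,V_F$ & 4.4 & 13.8 & 8.0 & 5.9 & 3.1 & 9.0 & 5.4 & 4.1\\
$10^4\,V_I$ & 5.1 & 8.4 & 5.1 & 8.3 & 2.9 & 4.6 & 2.9 & 4.6\\
$10^4\,V_{\rm cal}$ & 2.9 & 3.6 & 2.4 & 4.9 & 1.2 & 1.4 & 1.0 & 1.7\\
$10^4\,V_{\rm osc}$ & 5.3 & 2.3 & 1.8 & 10.5 & 5.0 & 1.6 & 1.5 & 9.8\\
\hline
$G$ & 23.7 & 41.7 & 48.4 & 9.2 & 35.1 & 73.2 & 83.8 & 14.7\\
$fI_0$ & 55.4 & 66.0 & 111.6 & 111.6 & 55.4 & 66.0 & 111.6 & 111.6\\
\hline
$\Delta\delta_0$ [$^\circ$] & 7.1 & 6.5 & 5 & 5 & 7.1 & 6.5 & 5 & 5\\
Bound on $\Delta\delta$ [$^\circ$] & \textbf{6.4} & \textbf{5.5} & \textbf{4.5} & 5.2 & \textbf{6.0} & \textbf{4.9} & \textbf{4.1} & 5.1\\
\hline
\end{tabular}
\caption{Evaluation of Eq.~(\ref{eq:main}) for 459~kt at 360~km and 80~kt at 72~km, with the other oscillation parameters marginalized. $G$ and $I_0$ are in rad$^{-2}$.}
\label{tab:results}
\end{table}

The error decreases by at least $0.7^\circ$--$1.1^\circ$ at $\delta=-90^\circ$ and by $1.0^\circ$--$1.6^\circ$ at $\delta=+90^\circ$. For comparison, the atmospheric sample gains $0.4^\circ$ and $0.2^\circ$ at these points~\cite{ESS2026}. At $\delta=0$ the gain is $0.5^\circ$--$0.9^\circ$. The reference value there is only approximate. If it were $5.5^\circ$, the bounds would be $4.8^\circ$ and $4.3^\circ$ for the two sets of totals. The mass fraction needs no tuning: with the CDR totals, $f=0.8$ or $f=0.9$ changes these three results by about $0.1^\circ$ or less.

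The external constraints that we have added would also help a single detector, so we check that they are not the origin of the gain. The most they can do is to fix the other oscillation parameters. Doing so in both setups amounts to $V_{\rm osc}=0$, and Eq.~(\ref{eq:criterion}) applies. Even for the less favourable 2021 totals, its left-hand side is about 560, 940, 1100 and 220 at $\delta=-90^\circ$, $+90^\circ$, $0$ and $180^\circ$. A single site could therefore be optimal only if it already reached $2.4^\circ$, $1.9^\circ$, $1.7^\circ$ and $3.9^\circ$. Reference~\cite{ESS2021}, which varies only $\theta_{23}$ and the ordering, finds $7^\circ$ at $-90^\circ$ and $5^\circ$ at $0$ and $180^\circ$. If fixing the parameters lowered $\Delta\delta_0$ at $-90^\circ$ to $6.5^\circ$, our bounds would fall to $5.7^\circ$ and $5.1^\circ$.

\begin{table}[t]
\centering
\small
\begin{tabular}{|l|cccc|cccc|}
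\hline
&\multicolumn{4}{c|}{2021 totals}&\multicolumn{4}{c|}{CDR totals}\\
$\delta$ & $-90^\circ$ & $+90^\circ$ & $0$ & $180^\circ$ & $-90^\circ$ & $+90^\circ$ & $0$ & $180^\circ$\\
\hline
Single site & 7.1 & 6.5 & 5 & 5 & 7.1 & 6.5 & 5 & 5\\
Nominal splitting & 6.4 & 5.5 & 4.5 & 5.2 & 6.0 & 4.9 & 4.1 & 5.1\\
Other parameters fixed & 6.1 & 5.4 & 4.5 & 5.1 & 5.3 & 4.7 & 4.0 & 4.8\\
$\sigma_I=1.4\%$, $\sigma_M=2\%$ & 7.0 & 6.0 & 4.9 & 5.3 & 6.5 & 5.4 & 4.5 & 5.2\\
$D_\delta$ smaller by 25\% & 6.9 & 6.1 & 4.9 & 5.3 & 6.6 & 5.5 & 4.5 & 5.2\\
\hline
\end{tabular}
\caption{Bound on $\Delta\delta$, in degrees, when the assumptions are changed one at a time.}
\label{tab:variations}
\end{table}

Table~\ref{tab:variations} shows the dependence on our assumptions. The value $\sigma_I=1.4\%$ corresponds to an independent 1\% fiducial volume error for each large detector, as assumed for the far detector in Ref.~\cite{Blennow}, with no cross-calibration. The last row allows for an error in the spectrum model. It covers the reduction of $|D_\delta|$ by 16--23\% that is found at $\delta=\pm90^\circ$ and $0$ if the CDR ratios are used without rescaling $r$. Each change taken alone leaves a gain at these three phases, although a marginal one at $-90^\circ$ and $0$ for the 2021 totals. Good relative calibration is thus needed for the splitting to be worthwhile.

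Errors in the shape of the spectrum do not cancel between the sites, and Eq.~(\ref{eq:chi0}) has no pulls for them. Their size can be estimated from a 1\% error on the energy scale of $w$. This acts much like a shift of $\Delta m^2_{ee}$ and adds less than $9\times10^{-4}$ to $V$. At $\delta=-90^\circ$, $+90^\circ$ and $0$ we would then have $G=16$, 32 and 32 for the 2021 totals, still above the costs $(1-f)I_0=10$, 12 and 20. A general treatment of shape errors requires a full simulation.

The gain is not uniform in $\delta$. At $180^\circ$ the relative slopes at the two sites are closer, and the nominal bound does not improve on the single site. Moreover, Eqs.~(\ref{eq:SF}) and~(\ref{eq:SI}) imply that $D_\delta$ vanishes near $55^\circ$ and $-150^\circ$. The second value is close to the best fit for normal ordering in Ref.~\cite{NuFit}, which is still very uncertain. Since $G\ge0$, Eq.~(\ref{eq:main}) limits the loss at any phase to a factor $f^{-1/2}=1.085$. The bound is also local in $\delta$, so we claim no improvement in the fraction of phases for which CP violation could be discovered.

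\section{Conclusions}
\label{sec:conclusions}

We have extended the optimization of the ESS$\nu$SB from the choice of one baseline to the sharing of the detector mass between two. The main tool is Eq.~(\ref{eq:main}), which bounds the precision of a split detector in terms of a published single-site precision and total event rates. It is rigorous within the Gaussian approximation and applies to any experiment analysed with signal and background normalization pulls.

For the ESS$\nu$SB, moving 15\% of the mass to 72~km lowers the error on $\delta$ from $7.1^\circ$ to at most $6.0^\circ$--$6.4^\circ$ at $\delta=-90^\circ$, from $6.5^\circ$ to $4.9^\circ$--$5.5^\circ$ at $+90^\circ$, and from about $5^\circ$ to $4.1^\circ$--$4.5^\circ$ at $\delta=0$. One configuration achieves all three, without additional protons or mass and without better knowledge of the cross sections. Only one total count from the intermediate detector has been used, and its spectrum and antineutrino data can only add to the sensitivity.

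These figures depend on a model of the spectrum and on a relative calibration of 0.5\%. We have not identified a site at 72~km or estimated its cost. As the splitting does not help at every phase, the decision to adopt it should follow the first measurements of $\delta$ by T2HK and DUNE.

\begin{thebibliography}{99}
\bibitem{Baussan} E.~Baussan et al., Nucl.\ Phys.\ B 885 (2014) 127, arXiv:1309.7022.
\bibitem{Coloma2011} P.~Coloma and E.~Fernandez-Martinez, JHEP 04 (2012) 089, arXiv:1110.4583.
\bibitem{Blennow} M.~Blennow, E.~Fernandez-Martinez, T.~Ota and S.~Rosauro-Alcaraz, \emph{Physics potential of the ESS$\nu$SB}, arXiv:1912.04309.
\bibitem{ESS2021} A.~Alekou et al.\ (ESSnuSB), \emph{Updated physics performance of the ESSnuSB experiment}, Eur.\ Phys.\ J.\ C 81 (2021) 1130, arXiv:2107.07585.
\bibitem{CDR} A.~Alekou et al., \emph{The European Spallation Source neutrino Super Beam Conceptual Design Report}, arXiv:2206.01208.
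\bibitem{Abele} H.~Abele et al., \emph{Particle Physics at the European Spallation Source}, arXiv:2211.10396, Section~9.3.
\bibitem{ESS2026} J.~Aguilar et al.\ (ESSnuSB), \emph{Complementarity between atmospheric and super-beam neutrinos at ESSnuSB}, arXiv:2603.02836.
\bibitem{Minakata} H.~Minakata and H.~Nunokawa, Phys.\ Lett.\ B 413 (1997) 369, hep-ph/9706281.
\bibitem{T2KK} M.~Ishitsuka, T.~Kajita, H.~Minakata and H.~Nunokawa, Phys.\ Rev.\ D 72 (2005) 033003, hep-ph/0504026.
\bibitem{Mena} O.~Mena, S.~Palomares-Ruiz and S.~Pascoli, \emph{Super-NO$\nu$A: a long-baseline neutrino experiment with two off-axis detectors}, hep-ph/0504015.
\bibitem{Conrad} J.~M.~Conrad and M.~H.~Shaevitz, Phys.\ Rev.\ Lett.\ 104 (2010) 141802, arXiv:0912.4079.
\bibitem{Huber} P.~Huber, M.~Mezzetto and T.~Schwetz, \emph{On the impact of systematical uncertainties for the CP violation measurement in superbeam experiments}, arXiv:0711.2950.
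\bibitem{Capozzi} F.~Capozzi, C.~Giunti and C.~A.~Ternes, \emph{Improved sensitivities of ESS$\nu$SB from a two-detector fit}, arXiv:2302.07154.
\bibitem{Cervera} A.~Cervera et al., Nucl.\ Phys.\ B 579 (2000) 17, hep-ph/0002108.
\bibitem{Coloma2012} P.~Coloma, A.~Donini, E.~Fernandez-Martinez and P.~Hernandez, \emph{Precision on leptonic mixing parameters at future neutrino oscillation experiments}, arXiv:1203.5651.
\bibitem{SK} Y.~Ashie et al.\ (Super-Kamiokande), Phys.\ Rev.\ D 71 (2005) 112005, hep-ex/0501064.
\bibitem{NuFit} I.~Esteban et al., \emph{NuFit-6.0}, JHEP 12 (2024) 216, arXiv:2410.05380.
\bibitem{JUNO} A.~Abusleme et al.\ (JUNO), Chin.\ Phys.\ C 46 (2022) 123001, arXiv:2204.13249.
\end{thebibliography}

\end{document}
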